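\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

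\title{Dependent multiplier bootstraps for non-degenerate $U$-statistics under sharp moment and mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two dependent multiplier bootstraps of B\"ucher and Kojadinovic for sequential $U$-statistic processes are shown to be valid for every diverging bandwidth $\ell_n=o(n)$ when the linear part satisfies the Doukhan--Massart--Rio condition. For strongly mixing observations, under the usual continuity and tail assumptions, it suffices in addition that the kernel has moments of some order larger than two. No further mixing rate is needed, whatever the dimension. For absolutely regular observations with $\sum_r r^{\rho-1}\beta_r<\infty$, $\rho\ge1$, moments of order $4\rho/(3\rho-1)$ suffice. Counterexamples show that neither exponent can be lowered, and that neither the continuity nor the tail assumption can be dropped. The main tool is a maximal inequality for polynomially many functions of a strongly mixing sequence.

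\medskip
\noindent{\it Keywords:} absolute regularity; change-point detection; dependent wild bootstrap; maximal inequality; strong mixing.
\end{abstract}

\section{Introduction}

The sample variance, Gini's mean difference and Kendall's tau are averages over all pairs of observations. When the observations form a time series, inference based on such averages has to cope with an unknown long-run variance, which makes resampling attractive. Let $(X_i)_{i\in\Z}$ be a strictly stationary sequence in $\R^d$ with marginal law $\mu$, and let $h$ be a symmetric measurable kernel, integrable under $\mu\otimes\mu$. For $k<l$, the $U$-statistic computed from $X_k,\dots,X_l$ is
\[
U_{h,k:l}=\binom{l-k+1}{2}^{-1}\sum_{k\le i<j\le l}h(X_i,X_j).
\]
Put $\theta=\iint h\,d\mu\,d\mu$, $h_1(x)=\int h(x,\cdot)\,d\mu-\theta$ and $h_2(x,y)=h(x,y)-h_1(x)-h_1(y)-\theta$. The decomposition of \citet{Hoe48},
\begin{equation}\label{eq:hoeff}
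U_{h,k:l}=\theta+\frac{2}{l-k+1}\sum_{i=k}^l h_1(X_i)+U_{h_2,k:l},
\end{equation}
separates a linear part from a degenerate part. We assume throughout that $h_1(X_1)$ is not almost surely zero.

With $\lambda_n(s,t)=(\ip{nt}-\ip{ns})/n$, the objects of study are the processes
\begin{align*}
\U_n(s)&=\sqrt n\,\lambda_n(0,s)(U_{h,1:\ip{ns}}-\theta), && s\in[2/n,1],\\
\D_n(s)&=\sqrt n\,\lambda_n(0,s)\lambda_n(s,1)(U_{h,1:\ip{ns}}-U_{h,\ip{ns}+1:n}), && s\in[2/n,1-2/n],
\end{align*}
extended by zero to elements of $\ell^\infty([0,1])$. The first yields confidence intervals for $\theta$ and the second yields tests for a change point.

Multiplier bootstraps for these processes go back to \citet{GomHor02} for independent data, and serially dependent multipliers go back to \citet{Buh93} and \citet{Sha10}. The two ideas were combined by \citet{BK16}, whose paper is our starting point. Their validity result requires moments of $h$ of order $4+\delta$, mixing coefficients of order $r^{-b}$ with $b>2(4+\delta)/\delta$, and a bandwidth $\ell_n=O(n^{1/2-\eps})$ with $\eps>1/(6+2\delta)$. Under strong mixing it also requires a continuity condition on $h$, a moment of $\|X_1\|$ of some order $\gamma>0$, and $b>(3\gamma\delta+\delta+5\gamma+2)/(\gamma\delta)$, a bound that always exceeds $3$. A related scheme for functional data is studied by \citet{WegWen24}, and block bootstraps by \citet{DW10a} and \citet{STW16}. For the sample mean, \citet{Rad96} showed that the block bootstrap needs essentially nothing beyond the central limit theorem. One would like a comparable statement here.

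The obstacle is the degenerate part, and it is present even without resampling. Under absolute regularity, the results of \citet{Yos76} and \citet{DenKel83} were improved by \citet{Gir24}, who assumes the condition of \citet{DMR94} on $h_1$ together with $r^2\beta_r\to0$. For kernels of any order, \citet{Gir26} obtains an invariance principle when $\sum_r r\beta_r<\infty$ and $h^2\log^a(1+|h|)$ has bounded expectations for some $a>1/2$, and raises the question of an analogue under strong mixing. In the latter setting, the best general results known to us are those of \citet{DW10a,DW10b}. They concern real-valued observations and require $b>(3\gamma\delta+\delta+5\gamma+2)/(2\gamma\delta)>3/2$. This loss comes from a coupling whose cost grows with the number of cells used to discretize the observations.

We show that the loss can be avoided in every dimension. If $h$ has moments of some order larger than two, then summable strong mixing coefficients make the degenerate part negligible. Under absolute regularity, we determine the exact trade-off between the moment exponent of $h$ and the mixing rate, down to $\sum_r\beta_r<\infty$. In both cases the bootstraps are valid under the same conditions as the invariance principle, and for the whole range $\ell_n\to\infty$, $\ell_n=o(n)$.

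The key step is Lemma~\ref{lem:select}. It states that, once a few terms have been discarded, polynomially many sums of strongly mixing variables simultaneously obey the bound valid for independent variables, up to a factor $n^\eta$ with $\eta$ arbitrarily small. Its proof combines three known ideas: the doubling argument used for $\rho$-mixing sequences \citep[e.g.,][]{Pel82}, the Hilbert space covariance inequality of \citet{DehPhi82}, and the passage from $\ell_p$ to $\ell_2$ by a power map, as in \citet{Mat97}.

Section~\ref{sec:U} contains the results for $\U_n$ and the counterexamples. Section~\ref{sec:D} treats $\D_n$ and change-point tests, and Section~\ref{sec:con} lists what remains open. The proofs are given in the appendices.

\section{Dependent multiplier bootstraps for $\U_n$}\label{sec:U}

\subsection{Definitions}

For two $\sigma$-fields $\mathcal A$ and $\mathcal B$, let $\alpha(\mathcal A,\mathcal B)=\sup|\Pr(A\cap B)-\Pr(A)\Pr(B)|$, the supremum being over $A\in\mathcal A$ and $B\in\mathcal B$. Let $\beta(\mathcal A,\mathcal B)=\frac12\sup\sum_{i,j}|\Pr(A_i\cap B_j)-\Pr(A_i)\Pr(B_j)|$, the supremum being over finite partitions in $\mathcal A$ and $\mathcal B$. Write $\FF_i=\sigma(X_j:j\le i)$. For $r\ge1$, $\alpha_r$ and $\beta_r$ denote these coefficients between $\FF_0$ and $\sigma(X_j:j\ge r)$, and $\alpha_0=1/2$. The upper quantile function of $|W|$ is $Q_W(u)=\inf\{t\ge0:\Pr(|W|>t)\le u\}$. Finally, $\PP$ is the family consisting of $\mu\otimes\mu$ and the laws of $(X_i,X_j)$, $i\ne j$.

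\begin{defn}
The kernel $h$ has uniform $p$-moments if $\sup_{\pi\in\PP}\int|h|^p\,d\pi<\infty$.
\end{defn}

\begin{defn}\label{def:cont}
The kernel $h$ is regular if, for some $L>0$ and $\nu\in(0,1]$, one of the following holds for all $\eps\in(0,1]$.
\begin{enumerate}[(a)]
\item $\Ex\{|h(X,Y)-h(X',Y)|\1(\|X-X'\|\le\eps)\}\le L\eps^\nu$ whenever the laws of $(X,Y)$ and $(X',Y)$ belong to $\PP$.
\item For $(X,Y)$ with law $\mu\otimes\mu$, the expected oscillation of $h$ on the ball with center $(X,Y)$ and radius $\eps$ is at most $L\eps^\nu$.
\end{enumerate}
\end{defn}

For $\nu=1$, (a) is the $\Pr$-Lipschitz continuity of \citet{DW10a} and (b) is the variation condition of \citet{DenKel86}. Our family $\PP$ contains both orders of each pair, whereas earlier formulations of (a) list only the pairs $(X_1,X_k)$. Remark~\ref{rem:onesided} shows that this one-sided form suffices if $h$ has uniform $(2+\delta)$-moments and $\alpha_r=O(r^{-b})$ with $b>(2+\delta)/\delta$. Our results therefore contain the limit theorems of \citet{BK16} under either reading.

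\subsection{Weak convergence of $\U_n$}

The linear part is assumed to satisfy the condition of \citet{DMR94},
\begin{equation}\label{eq:DMR}
\sum_{r\ge0}\int_0^{\alpha_r}Q_{h_1(X_1)}^2(u)\,du<\infty.
\end{equation}
Since $h_1(X_1)$ is not zero, \eqref{eq:DMR} implies $\sum_r\alpha_r<\infty$. Let $\Hb_n(s)=2n^{-1/2}\sum_{i\le\ip{ns}}h_1(X_i)$, where sums start at $i=1$ unless stated otherwise.

\begin{prop}[Asymptotics of $\U_n$]\label{prop:weak}
Assume \eqref{eq:DMR} and one of the following conditions:
\begin{enumerate}[(i)]
\item $h$ has uniform $1$-moments and, for some $\rho\in[1,\infty)$,
\[
\sum_{r\ge1}r^{\rho-1}\beta_r<\infty\qquad\text{and}\qquad\iint|h|^{4\rho/(3\rho-1)}\,d\mu\,d\mu<\infty;
\]
\item $h$ is regular and has uniform $(2+\delta)$-moments for some $\delta>0$, and $\Ex\|X_1\|^\gamma<\infty$ for some $\gamma>0$.
\end{enumerate}
Then $\sigma^2=\sum_{i\in\Z}\Ex\{h_1(X_0)h_1(X_i)\}$ converges absolutely, $\sup_s|\U_n(s)-\Hb_n(s)|=o_\Pr(1)$, and $\U_n\leadsto\U=2\sigma\B$ in $\ell^\infty([0,1])$, where $\B$ is a standard Brownian motion.
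\end{prop}

In (ii), none of $d$, $\delta$, $\gamma$ and $\nu$ is tied to the mixing rate. Condition \eqref{eq:DMR} holds, for instance, if $h_1$ is bounded and $\sum_r\alpha_r<\infty$, or if $\Ex|h_1(X_1)|^{2+\delta}<\infty$ and $\alpha_r=O(r^{-b})$ with $b>(2+\delta)/\delta$.

The exponent in (i) equals $2$ at $\rho=1$ and decreases to $4/3$, the value known for independent observations \citep[see][]{KorBor94}. Under (i), the proof uses \eqref{eq:DMR} only with the smaller coefficients $\alpha(\FF_0,\sigma(X_r))$, as in \citet{Gir24,Gir26}.

\subsection{Validity of the bootstraps}

We use the multipliers of \citet{BK16} without any further restriction.

\begin{defn}\label{def:mult}
A dependent multiplier sequence is an array $(\xi_{i,n})$, independent of $(X_i)$ and strictly stationary in $i$, with the following properties.
\begin{enumerate}[({M}1)]
\item $\Ex\xi_{1,n}=0$, $\Ex\xi_{1,n}^2=1$, and $\sup_n\Ex|\xi_{1,n}|^p<\infty$ for every $p\ge1$.
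\item The $n$th row is $\ell_n$-dependent, where $\ell_n\to\infty$ and $\ell_n=o(n)$.
\item $\Ex(\xi_{1,n}\xi_{1+r,n})=\varphi(r/\ell_n)$ for an even function $\varphi:\R\to[0,1]$ that vanishes outside $[-1,1]$ and is continuous at $0$.
\end{enumerate}
\end{defn}

For $k<l$ and $k\le i\le l$, estimate $h_1(X_i)$ by
\[
\hat h_{1,k:l}(X_i)=\frac1{l-k}\sum_{k\le j\le l,\ j\ne i}h(X_i,X_j)-U_{h,k:l},
\]
and set $\hat h_{1,k:k}=0$. Given independent copies $(\xi^{(m)}_{i,n})$, $m=1,\dots,M$, of a dependent multiplier sequence, the two replicates of $\U_n$ are
\[
\hat\U_n^{(m)}(s)=\frac2{\sqrt n}\sum_{i\le\ip{ns}}\xi^{(m)}_{i,n}\hat h_{1,1:n}(X_i),\qquad
\check\U_n^{(m)}(s)=\frac2{\sqrt n}\sum_{i\le\ip{ns}}\xi^{(m)}_{i,n}\hat h_{1,1:\ip{ns}}(X_i).
\]
Their unobservable counterpart is $\Hb_n^{(m)}(s)=2n^{-1/2}\sum_{i\le\ip{ns}}\xi^{(m)}_{i,n}h_1(X_i)$. The following is our main result.

\begin{prop}[Two bootstraps for $\U_n$]\label{prop:boot}
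Under the conditions of Proposition~\ref{prop:weak}, and for every dependent multiplier sequence,
\[
\sup_{s\in[0,1]}|\hat\U_n^{(m)}(s)-\Hb_n^{(m)}(s)|+\sup_{s\in[0,1]}|\check\U_n^{(m)}(s)-\Hb_n^{(m)}(s)|=o_\Pr(1)
\]
for each $m$. Moreover,
\[
\big(\U_n,\hat\U_n^{(1)},\dots,\hat\U_n^{(M)},\check\U_n^{(1)},\dots,\check\U_n^{(M)}\big)\leadsto\big(\U,\U^{(1)},\dots,\U^{(M)},\U^{(1)},\dots,\U^{(M)}\big)
\]
in $\{\ell^\infty([0,1])\}^{2M+1}$, where $\U,\U^{(1)},\dots,\U^{(M)}$ are independent and identically distributed.
\end{prop}

\subsection{Sharpness of the conditions}

Condition \eqref{eq:DMR} is essentially optimal already for the sample mean \citep{DMR94,Bra97}. The next result concerns (i) and (ii).

\begin{prop}[Counterexamples]\label{prop:sharp}
In each of the following situations, the sequence and the kernel can be chosen so that $h_1$ is bounded and \eqref{eq:DMR} holds, but $\U_n(1)$ is not bounded in probability.
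\begin{enumerate}[(a)]
\item Given $\rho\ge1$ and $1\le p<4\rho/(3\rho-1)$: $\sum_r r^{\rho-1}\beta_r<\infty$ and $h$ has uniform $p$-moments.
\item Given $b>0$, in a dimension depending on $b$: $X_1$ is bounded, $\alpha_r=O(r^{-b})$, and Definition~\ref{def:cont}(a) holds with $\nu=1$. Furthermore, under every law in $\PP$, $|h|$ is stochastically dominated by one variable $H$ such that
\[
\sum_{r\ge0}\int_0^{\alpha_r}Q_H^2(u)\,du<\infty\qquad\text{and}\qquad\Ex\{H^2\log^a(1+H)\}<\infty\quad\text{for all }a\in(0,1).
\]
\item Given a decreasing positive sequence $(\eps_r)$: $X_1$ is integer-valued, $\alpha_r\le\eps_r$ for all $r\ge1$, and $h$ is bounded and Lipschitz.
\end{enumerate}
\end{prop}

By (a), the exponent in (i) is exact. In particular, a moment of order larger than one under $\mu\otimes\mu$ has to be understood in Theorem~1.3 of \citet{Gir24}, whose statement in the arXiv version lists only first moments of $h$.

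By (b), one cannot take $\delta=0$ in (ii), even if \eqref{eq:DMR} is imposed on the kernel itself. Nor does the logarithmic moment condition of \citet{Gir26} carry over to strong mixing. By (c), the assumption on $\|X_1\|$ cannot be dropped. Relabeling the integers as points of $[0,1]$ in the same example shows that regularity cannot be dropped either.

\subsection{Application to confidence intervals for $\theta$}

Suppose that $\sigma>0$, and let $\hat q_u$ be the empirical $u$-quantile of $\hat\U_n^{(1)}(1),\dots,\hat\U_n^{(M)}(1)$. As explained by \citet{BK16,BK19}, the joint convergence in Proposition~\ref{prop:boot} implies that
\[
[U_{h,1:n}-n^{-1/2}\hat q_{1-u/2},\ U_{h,1:n}-n^{-1/2}\hat q_{u/2}]
\]
covers $\theta$ with probability tending to $1-u$, as $n\to\infty$ and then $M\to\infty$. For Gini's mean difference, $h(x,y)=|x-y|$, it is now enough that $\Ex|X_1|^{2+\delta}<\infty$ and $\alpha_r=O(r^{-b})$ with $b>(2+\delta)/\delta$.

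\section{Dependent multiplier bootstraps for $\D_n$}\label{sec:D}

\subsection{Validity of the bootstraps}

The replicates of $\D_n$ are
\begin{align*}
\hat\D_n^{(m)}(s)&=\lambda_n(s,1)\hat\U_n^{(m)}(s)-\lambda_n(0,s)\frac2{\sqrt n}\sum_{i=\ip{ns}+1}^n\xi_{i,n}^{(m)}\hat h_{1,1:n}(X_i),\\
\check\D_n^{(m)}(s)&=\lambda_n(s,1)\check\U_n^{(m)}(s)-\lambda_n(0,s)\frac2{\sqrt n}\sum_{i=\ip{ns}+1}^n\xi_{i,n}^{(m)}\hat h_{1,\ip{ns}+1:n}(X_i).
\end{align*}

\begin{prop}[Two bootstraps for $\D_n$]\label{prop:D}
Under the conditions of Proposition~\ref{prop:weak}, and for every dependent multiplier sequence,
\[
\big(\D_n,\hat\D_n^{(1)},\dots,\hat\D_n^{(M)},\check\D_n^{(1)},\dots,\check\D_n^{(M)}\big)\leadsto\big(\D,\D^{(1)},\dots,\D^{(M)},\D^{(1)},\dots,\D^{(M)}\big)
\]
in $\{\ell^\infty([0,1])\}^{2M+1}$, where $\D,\D^{(1)},\dots,\D^{(M)}$ are independent copies of $s\mapsto2\sigma\{\B(s)-s\B(1)\}$.
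\end{prop}

\subsection{Application to change-point detection}

If $\sigma>0$, the test that compares $\sup_s|\D_n(s)|$ with the suprema of either family of replicates thus has the nominal level asymptotically. Consider the kernel of Kendall's tau, $h(x,y)=\1(x<y)+\1(y<x)$ with componentwise inequalities, and suppose that $\mu$ has continuous margins. Transforming the margins to uniform ones almost surely leaves all the statistics unchanged. After this transformation $X_1$ is bounded, and Definition~\ref{def:cont}(b) holds with $L=4d$ and $\nu=1$. Hence the test is valid in every dimension as soon as $\sum_r\alpha_r<\infty$. The result of \citet{BK16} requires $\alpha_r=O(r^{-b})$ with $b>3$.

\section{Conclusion}\label{sec:con}

The dependent multiplier bootstraps need neither fourth moments, nor a faster mixing rate than the invariance principle, nor a bandwidth below $\sqrt n$. Some questions are left open. Under strong mixing, the critical power of $|h|$ is two, but we have not located the threshold between $h^2\log^a(1+|h|)$, $a<1$, and $|h|^{2+\delta}$. Fewer moments may suffice in small dimensions or under Definition~\ref{def:cont}(b). Finally, as in earlier work, the bandwidth is deterministic.

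\appendix

\section{A multiplier central limit theorem for all bandwidths}

Below, $C$ denotes a constant that does not depend on $n$ and may change from line to line. We write $\xi_i$ for $\xi_{i,n}$ and extend stationary sequences to $\Z$. The norm of $L^p(\mu)$ or $L^p(\mu\otimes\mu)$ is $\|\cdot\|_p$. We use the following published facts.

\begin{enumerate}[({F}1)]
\item For real variables $V,W$ with $a=\alpha(\sigma(V),\sigma(W))$, $|\Cov(V,W)|\le4\int_0^aQ_VQ_W$ \citep{Rio93}.
\item If $V$ and $W$ take values in the unit ball of a separable Hilbert space, then $|\Ex\langle V,W\rangle-\langle\Ex V,\Ex W\rangle|\le C\alpha(\sigma(V),\sigma(W))$ with an absolute constant $C$ \citep[Lemma~2.2]{DehPhi82}. This is a form of Grothendieck's inequality.
\item The coefficient $\alpha_r$ of a sequence built from countably many independent sequences is at most the sum of their coefficients \citep[Section~5]{Bra05}.
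\item For a random vector $V$ and a $\sigma$-field $\mathcal A$, there is, on an enlarged space, a copy $V^*$ of $V$ that is independent of $\mathcal A$ and satisfies $\Pr(V\ne V^*)\le\beta(\mathcal A,\sigma(V))$ \citep{Ber79}.
\item For centered, square integrable $W_i$ adapted to $(\GG_i)$, $\Ex\max_{k\le n}(\sum_{i\le k}W_i)^2\le C\sum_{i\le j\le n}\Ex|W_i\Ex(W_j\mid\GG_i)|$ with an absolute constant $C$ \citep[Proposition~1]{DedRio00}.
\end{enumerate}
In the stationary case, (F5) gives, for real weights $a_i$ and with $J$ ranging over the subintervals of $\{1,\dots,n\}$,
\begin{equation}\label{eq:max}
\Ex\max_J\Big(\sum_{i\in J}a_iW_i\Big)^2\le C\,\Gamma(W)\sum_{i\le n}a_i^2,\qquad\Gamma(W)=\sum_{r\ge0}\Ex|W_0\Ex(W_r\mid\GG_0)|.
\end{equation}
If $W_i$ is a function of $X_i$ and $\GG_i=\FF_i$, then $\Gamma(W)\le4\sum_r\int_0^{\alpha_r}Q_W^2$. To see this, apply (F1) to $W_r$ and $|W_0|\,\mathrm{sgn}\,\Ex(W_r\mid\FF_0)$.

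\begin{prop}\label{prop:lin}
Under \eqref{eq:DMR}, the series defining $\sigma^2$ converges absolutely and $(\Hb_n,\Hb_n^{(1)},\dots,\Hb_n^{(M)})\leadsto(\U,\U^{(1)},\dots,\U^{(M)})$.
\end{prop}

\begin{proof}
We use a martingale approximation in the manner of \citet{Gor69}. Let $Y_i=h_1(X_i)$ and $\xi_i^{(0)}=1$. The first claim follows from $\Gamma(Y)<\infty$. For integers $K,q\ge1$, let $Y_i'$ be the centered version of $Y_i\1(|Y_i|\le K)$, let $Y_i''=Y_i-Y_i'$, and let $Y_i'''=\Ex(Y_i'\mid\FF_{i-q})$. Dominated convergence gives $\Gamma(Y'')\to0$ as $K\to\infty$. With $\GG_i=\FF_{i-q}$, (F1) gives $\Gamma(Y''')\le CK^2\sum_{r\ge q}\alpha_r$.

Apply \eqref{eq:max} conditionally on the multipliers. If first $K$ and then $q$ are large, the contributions of $Y''$ and $Y'''$ to each of the $M+1$ processes have suprema that are arbitrarily small in $L^2$, uniformly in $n$.

What remains is $Y_i'-Y_i'''=\sum_{k=0}^{q-1}W_{i-k,k}$, where $W_{j,k}=\Ex(Y'_{j+k}\mid\FF_j)-\Ex(Y'_{j+k}\mid\FF_{j-1})$ are bounded martingale differences in $j$. The partial sums of $\xi_iW_{i-k,k}$ and of $\xi_{j+k}W_{j,k}$ differ by at most $2q$ terms, and $\Ex\max_{i\le n+q}|\xi_i|=o(\sqrt n)$ by (M1). By Doob's inequality and (M3),
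\[
\Ex\max_{l\le n}\Big\{\sum_{j\le l}(\xi_{j+k}-\xi_j)W_{j,k}\Big\}^2\le CK^2n\{1-\varphi(k/\ell_n)\}=o(n).
\]
We may therefore replace the $m$th process by $2n^{-1/2}\sum_{j\le\ip{ns}}\xi_j^{(m)}W_j$, where $W_j=\sum_{k<q}W_{j,k}$.

These are martingales in the filtration enlarged by all the multipliers, and their largest jumps tend to zero in $L^1$. By (M2),
\[
\Ex\Big[\frac1n\sum_{j\le\ip{ns}}\{\xi_j^{(m)}\xi_j^{(m')}-\1(m=m')\}W_j^2\Big]^2=O(\ell_n/n)\to0.
\]
By the ergodic theorem, their quadratic covariations thus converge in probability to $4s\1(m=m')\Ex W_0^2$. The martingale central limit theorem \citep[Theorem~7.1.4]{EthKur86} gives convergence to independent Brownian motions with variance $4\Ex W_0^2$. Comparing $L^2$-norms for $m=0$ shows that $|(\Ex W_0^2)^{1/2}-\sigma|\le C\{\Gamma(Y'')^{1/2}+\Gamma(Y''')^{1/2}\}$. It remains to let $q\to\infty$ and then $K\to\infty$.
\end{proof}

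\section{Negligibility of the degenerate part}

For a kernel $f$, let $f_2(x,y)=\int f\,d\{(\delta_x-\mu)\otimes(\delta_y-\mu)\}$, in agreement with the notation $h_2$. Given weights $a_i$ and $b_j$, put
\[
R_f(k,l)=\sum_{k\le i<j\le l}a_ib_jf_2(X_i,X_j),\qquad R^*_m=\max_{1\le k\le m}\{|R_h(1,k)|+|R_h(k,m)|\}.
\]

\begin{prop}\label{prop:deg}
Let $(a_i,b_j)$ be $(1,1)$, $(\xi_{i,n},1)$ or $(1,\xi_{j,n})$. Under the conditions of Proposition~\ref{prop:weak},
\[
\max_{2\le m\le n}m^{-1}\{|R_h(1,m)|+|R_h(n-m+1,n)|\}=o_\Pr(\sqrt n).
\]
\end{prop}

By stationarity, it suffices to prove that, for every $\eps>0$,
\begin{equation}\label{eq:goal}
\sum_{m\in\{2,4,8,\dots\},\ m\le2n}\Pr(R_m^*>\eps m\sqrt n)\to0.
\end{equation}

\subsection{Absolutely regular sequences}

As in \citet{Gir24}, we use coupling and truncation. The gain comes from coupling whole blocks only a bounded number of times, and from truncating with the help of the following maximal version of an inequality of \citet{Vie97}.

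\begin{lem}\label{lem:weight}
If $\sum_r r^{\rho-1}\beta_r<\infty$ with $\rho\ge1$, there is a function $w\ge1$ in $L^\rho(\mu)$ such that, for every $\mu$-centered function $u$ and all real weights $a_i$,
\[
\Ex\max_J\Big\{\sum_{i\in J}a_iu(X_i)\Big\}^2\le C\int wu^2\,d\mu\ \sum_ia_i^2.
\]
\end{lem}

\begin{proof}
For $r\ge1$, use (F4) to obtain $X_r^*$ independent of $\FF_0$, and let $A_r=\{X_r\ne X_r^*\}$. Then
\[
\Ex|u(X_0)\Ex\{u(X_r)\mid\FF_0\}|\le\Ex\big[\1_{A_r}|u(X_0)|\,|u(X_r)-u(X_r^*)|\big]\le\int w_ru^2\,d\mu,
\]
where $w_r(x)=\Pr(A_r\mid X_0=x)+\Pr(A_r\mid X_r=x)+\Pr(A_r\mid X_r^*=x)$. By \eqref{eq:max}, the inequality holds with $w=1+\sum_rw_r$. Since $0\le w_r\le3$, we have $(\sum_rw_r)^\rho\le\rho\sum_r(3r)^{\rho-1}w_r$. This is integrable because $\int w_r\,d\mu\le3\beta_r$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:deg} under (i)]
Let $\bar w(x,y)=w(x)w(y)$. By H\"older's inequality, $\bar w^{1/3}|h|^{4/3}$ is integrable under $\mu\otimes\mu$. For $f=h\1(\bar w|h|\le m^{3/2})$, dominated convergence then gives
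\begin{equation}\label{eq:trunc}
\|\bar wf^2\|_1=o(m),\qquad\|h-f\|_1=o(m^{-1/2}).
\end{equation}
Since $w\ge1$ is integrable, Jensen's inequality also gives $\|\bar wf_2^2\|_1\le C\|\bar wf^2\|_1$.

Cut $\{1,\dots,m\}$ into blocks of length $q$. At most $2mq$ pairs lie in equal or adjacent blocks, and their contribution to $R_m^*$ has expectation at most $Cmq$. Sort the other pairs into nine classes according to the two block numbers modulo $3$. In each class, the relevant blocks form intervals $J_1<J_2<\cdots$, each made of one or two blocks and separated by at least $q$ indices. After setting some weights to zero, the sum over the class runs over $i\in J_s$ and $j\in J_t$ with $s<t$. By (F4), outside an event of probability at most $m\beta_q/q$, we may replace the vectors $(X_i)_{i\in J_t}$ by independent copies. We do so, and condition on the weights.

The contribution of $h-f$ has expectation at most $C\|h-f\|_1\sum_{i,j}|a_ib_j|$. For $f$, let $G_t(y)=\sum_{s<t}\sum_{i\in J_s}a_if_2(X_i,y)$. This function is $\mu$-centered and independent of $(X_j)_{j\in J_t}$. Apply Lemma~\ref{lem:weight} first to $G_t$, and then, for fixed $y$, to each of the independent centered sums that make up $G_t(y)$. This yields
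\[
\Ex\max_{J\subset J_t}\Big\{\sum_{j\in J}b_jG_t(X_j)\Big\}^2\le C\|\bar wf^2\|_1\sum_{i\le m}a_i^2\sum_{j\in J_t}b_j^2.
\]
The sums over complete intervals $J_t$ are martingale differences, so Doob's inequality applies to them. The square of the sum over the last, incomplete interval is bounded by the sum over $t$ of the above maxima. Hence the contribution of $f$ to $\max_k|R_h(1,k)|$ has second moment at most $C\|\bar wf^2\|_1\sum_ia_i^2\sum_jb_j^2$. Exchanging the roles of $i$ and $j$ gives the same bound for $\max_k|R_h(k,m)|$.

Averaging over the weights and using \eqref{eq:trunc}, we find numbers $\zeta_m\to0$, not depending on $n$ or $q$, such that
\[
\Pr(R_m^*>\eps m\sqrt n)\le\frac{9m\beta_q}{q}+\frac{Cq}{\eps\sqrt n}+\frac{\zeta_m}{\eps}\Big(\frac mn\Big)^{1/2}.
\]
Take $q=\lceil\eta(mn)^{1/4}\rceil$ with $\eta>0$. Since $r\beta_r\to0$, the first term is $o(1)(m/n)^{1/2}$ uniformly in $m$. The sum in \eqref{eq:goal} is therefore at most $C\eta/\eps+o(1)$, and $\eta$ is arbitrary.
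\end{proof}

\subsection{Strongly mixing sequences}

The proof under (ii) rests on three lemmas. The first does not involve stationarity.

\begin{lem}[Selection]\label{lem:select}
Let $\eta\in(0,1)$, $D\ge1$, $n\ge2$ and $m\le n$. Let $Y_1,\dots,Y_m$ be random vectors with at most $n^D$ coordinates $Y_i(x)$, such that $|Y_i(x)|\le T$ and $\Ex Y_i(x)^2\le s(x)^2$. Assume that $(Y_i)_{i\le m}$ and $(-Y_i)_{i\le m}$ have the same law, and that $\alpha(\sigma(Y_i:i\le k),\sigma(Y_i:i>k))\le a$ for all $k$. Then there are $\{0,1\}$-valued random variables $\kappa_i$ such that
\[
\Pr(\kappa_i=0)\le Cn^\eta(a+1/n),\qquad\Big|\sum_{i\le m}\kappa_iY_i(x)\Big|\le Cn^\eta\{s(x)\sqrt m+T\}\quad\text{for all }x.
\]
The second bound holds surely, and $C$ depends only on $\eta$ and $D$.
\end{lem}

\begin{proof}
We may take $T=1$, and it suffices to obtain the bounds with $3\eta$ in place of $\eta$. If $a>n^{-\eta}$, take all $\kappa_i=0$. Assume from now on that $a\le n^{-\eta}$.

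\emph{Step 1: reduction to first moments.} For integers $0\le k<\log_2n$, let
\[
Y_i(x,k)=2^kY_i(x)\1(2^{-k-1}<|Y_i(x)|\le2^{-k}).
\]
These variables are odd functions of $Y_i$, they are bounded by one, and $\Ex|Y_i(x,k)|\le2\cdot4^ks(x)^2$. Moreover, $|Y_i(x)-\sum_k2^{-k}Y_i(x,k)|\le1/n$. Taking the pairs $(x,k)$ as new coordinates, it is enough to treat the following case. There are $N\le n^{D+1}$ coordinates, $|Y_i(x)|\le1$, $\Ex|Y_i(x)|\le e(x)$ with $1/n\le e(x)\le1$, and the sums are to be bounded by $Cn^{2\eta}\{\sqrt{me(x)}+1\}$. Padding with zeros, we assume that $m=2^L\le2n$.

\emph{Step 2: construction.} Fix $p$ with $\eta p\ge4(D+2)$, so that $2^{\eta p}\ge16$. For $0\le l\le L$, put
\[
l(x)=\ip{\log_2\{1/e(x)\}},\qquad t_l(x)=n^\eta\,2^{\eta l}\,2^{\{l-l(x)\}_+/2},\qquad\Phi_l(z)=\sum_x|z(x)/t_l(x)|^p.
\]
For dyadic intervals $I$ of length $2^l$, define vectors $W_I$ and $S_I$ recursively. Let $W_{\{i\}}=Y_i$, let $W_I=S_{I'}+S_{I''}$ if $I$ has halves $I'$ and $I''$, and let
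\[
S_I=W_I\1\{\Phi_l(W_I)\le1\}.
\]
Let $\kappa_i$ be the product of these indicators over all $I\ni i$. Then $\sum_i\kappa_iY_i=S_{\{1,\dots,m\}}$, whose $x$th coordinate is at most $t_L(x)\le Cn^{2\eta}\{\sqrt{me(x)}+1\}$ in modulus. Furthermore,
\[
\Pr(\kappa_i=0)\le\sum_{l=0}^Lu_l,\qquad\text{where }u_l=\max_{|I|=2^l}\Ex\min\{\Phi_l(W_I),1\}.
\]
It remains to show that $u_l\le C(a+1/n)$.

\emph{Step 3: variances.} Each $S_I$ is an odd function of $(Y_i)_{i\in I}$, hence centered, and $|S_I(x)|\le t_l(x)$. Let $v_l(x)=\max_{|I|=2^l}\Ex S_I(x)^2/t_l(x)^2$. If $l\le l(x)$, then $\Ex|S_I(x)|\le2^le(x)\le1$, so that $v_l(x)\le1/t_l(x)\le n^{-\eta}$. If $l>l(x)$, then $t_l(x)^2\ge2t_{l-1}(x)^2$, and (F1) applied to the two halves gives $v_l(x)\le v_{l-1}(x)+4a$. In all cases,
\[
v_l(x)\le v:=(1+4L)n^{-\eta}\le Cn^{-\eta/2}.
\]

\emph{Step 4: recursion.} With $K=(4p)^{p/2}$, all real $y,z$ satisfy
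\[
|y+z|^p\le3(|y|^p+|z|^p)+K|yz|^{p/2}.
\]
Indeed, when $|z|\le|y|$, the first term suffices if $|z|\le|y|/p$ and the second suffices otherwise. Let $V'$ be the vector with coordinates $|S_{I'}(x)/t_{l-1}(x)|^{p/2}$, and define $V''$ from $I''$ in the same way. Both lie in the Euclidean unit ball, and $\Ex\|V'\|^2$ and $\Ex\|V''\|^2$ are at most $u_{l-1}$. As $\Phi_l\le\Phi_{l-1}/16$, (F2) gives
\[
16\,\Ex\Phi_l(W_I)\le6u_{l-1}+K\Ex\langle V',V''\rangle\le6u_{l-1}+K\|\Ex V'\|\,\|\Ex V''\|+Ca.
\]
The term $Ca$ does not depend on $N$, and this is the point of the argument.

For $Z=|S_{I'}(x)|/t_{l-1}(x)$, Step~3 gives $\Pr(Z^2>Kv)\le1/K$. Splitting according to this event and using the Cauchy--Schwarz inequality, we get $(\Ex Z^{p/2})^2\le2(Kv)^{p/2}+2K^{-1}\Ex Z^p$. Summing over $x$,
\[
K\|\Ex V'\|^2\le CNv^{p/2}+2u_{l-1}\le C/n+2u_{l-1},
\]
and likewise for $V''$. Hence $u_l\le u_{l-1}/2+C(a+1/n)$. Since $u_0\le Nn^{-\eta p}\le1/n$, the claim follows.
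\end{proof}

We say that a function $g(x,y)$ has at most $N$ \emph{sections} if there is a measurable partition of $\R^d$ into at most $N$ cells such that $g(x,\cdot)$ depends only on the cell of $x$. Put
\[
e_n(f,g)=n^2\|f-g\|_1+\sum_{i,j\le n,\ i\ne j}\Ex|(f-g)(X_i,X_j)|.
\]

\begin{lem}[Bilinear bound]\label{lem:bilinear}
Assume that $\alpha_r=O(1/r)$. Let $f$ be symmetric, let $g$ have at most $n^D$ sections, and let $|f|,|g|\le T$. For deterministic weights in $[-1,1]$ and every $\eta>0$,
\[
\Ex\max_{1\le k\le l\le n}|R_f(k,l)|\le Cn^\eta\{n^{3/2}\|g\|_2+nT+e_n(f,g)\},
\]
where $C$ depends only on $\eta$, $D$ and $\sup_rr\alpha_r$.
\end{lem}

\begin{proof}
Let $(X_i')$ and $(X_i'')$ be independent copies of the sequence $(X_i)$. Put $\Delta_i'=\delta_{X_i}-\delta_{X_i'}$ and $\Delta_j''=\delta_{X_j}-\delta_{X_j''}$. The conditional expectation of $(\Delta_i'\otimes\Delta_j'')f$ given the original sequence is $f_2(X_i,X_j)$. By Jensen's inequality, we may replace the latter by the former.

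Let $s(x)=\|g(x,\cdot)\|_2$, and let $q=2^t<n$ with $t\ge0$ an integer. In each residue class of $j$ modulo $q$, apply Lemma~\ref{lem:select} to the vectors
\[
Y_j(x,J)=b_j\1(j\in J)\,\Delta_j''g(x,\cdot),
\]
indexed by the sections of $g$ and the intervals $J\subset\{1,\dots,n\}$. Exchanging $(X_j)$ and $(X_j'')$ shows that their joint law is symmetric, and (F3) allows $a=2\alpha_q$. Adding up the $q$ classes, we obtain variables $\kappa_{j,t}$ with $\Pr(\kappa_{j,t}=0)\le Cn^\eta2^{-t}$ and
\begin{equation}\label{eq:level}
\Big|\sum_{j\in J}\kappa_{j,t}\,b_j\Delta_j''g(x,\cdot)\Big|\le Cn^\eta\{s(x)\sqrt{n2^t}+2^tT\}\qquad\text{for all }x\text{ and }J.
\end{equation}
For $t^*=\lceil\log_2n\rceil$, the same holds trivially with $\kappa_{j,t^*}=1$. Set $\kappa_{j,-1}=0$ and $\tau''_{j,t}=\kappa_{j,t}-\kappa_{j,t-1}$. Then
\[
\sum_{t=0}^{t^*}\tau''_{j,t}=1,\qquad|\tau''_{j,t}|\le1,\qquad\Pr(\tau''_{j,t}\ne0)\le Cn^\eta2^{-t},
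\]
and \eqref{eq:level} holds for $\tau''_{j,t}$. Construct $\tau'_{i,u}$ in the same way from $a_i$ and $\Delta_i'$.

The sum to be bounded now splits into the $O(\log^2n)$ pieces
\[
\sum_{k\le i<j\le l}\tau'_{i,u}\tau''_{j,t}\,a_ib_j(\Delta_i'\otimes\Delta_j'')f,\qquad0\le u,t\le t^*.
\]
Suppose that $u\ge t$. Replacing $f$ by $g$ changes the expected maximum by at most $3e_n(f,g)$. Sum first over $j\in(i,l]$, using \eqref{eq:level} at $x=X_i$ and $x=X_i'$. This is legitimate because \eqref{eq:level} holds for all $x$ simultaneously. Uniformly in $k$ and $l$, the piece is then at most
\[
Cn^\eta\sum_{i\le n}|\tau'_{i,u}|\big[\{s(X_i)+s(X_i')\}\sqrt{n2^t}+2^tT\big].
\]
Since $\Ex s(X_i)^2=\|g\|_2^2$, the Cauchy--Schwarz inequality bounds the expectation by
\[
Cn^{2\eta}\{2^{(t-u)/2}n^{3/2}\|g\|_2+2^{t-u}nT\}.
\]
If $u<t$, use the symmetry of $f$ to replace $f(x,y)$ by $g(y,x)$, and sum first over $i\in[k,j)$. This gives the same bound with $u$ and $t$ exchanged. As $\eta$ is arbitrary, the lemma follows.
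\end{proof}

Let $h^T=\max\{-T,\min(h,T)\}$. This kernel is regular with the same constants as $h$.

\begin{lem}[Approximation]\label{lem:approx}
Assume (ii) and $\sum_r\alpha_r<\infty$. There is $D$ such that the following hold for every $\eta>0$, with constants not depending on $T\ge1$.
\begin{enumerate}[(a)]
\item For $\eps\in(0,1)$, there is a partition of $\R^d$ into at most $C\eps^{-D}$ cells such that $\|h^T-\bar h_\eps\|_1\le C\eps$. Here $\bar h_\eps$ is obtained by averaging $h^T$ under $\mu\otimes\mu$ over each product of two cells, and is zero on products of measure zero.
\item For $n\ge2$, there is $g$ with at most $n^D$ sections such that $|g|\le T$, $\|h^T-g\|_1\le Cn^{-2}$ and $e_n(h^T,g)\le Cn^{1+\eta}T$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover the ball of radius $\eps^{-2/\gamma}$ by disjoint cubes of diameter $\eps^{1/\nu}/2$, and let the rest of $\R^d$ be one outer cell. The number of cells is polynomial in $1/\eps$, and the outer cell has probability at most $C\eps^2$. By the Cauchy--Schwarz inequality, under every law in $\PP$, the pairs with a coordinate in the outer cell contribute at most $C\eps$ to the integral of $|h|$.

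Suppose first that Definition~\ref{def:cont}(b) holds. On a product of two cubes, let $g$ be the infimum and $\omega$ the oscillation of $h^T$. Elsewhere let $g=\omega=0$. Then $\|\omega\|_1\le L\eps$, and $|h^T-g|\le\omega$ on products of cubes. Claim (a) follows from $\|h^T-\bar h_\eps\|_1\le2\|h^T-g\|_1$. For (b), take $\eps=n^{-2}$. The linear terms in the Hoeffding decomposition of $\omega$ are centered, and $\|\omega\|_2^2\le CTn^{-2}$. Lemma~\ref{lem:bilinear}, applied with both functions equal to $\omega$, therefore gives
\[
\sum_{i\ne j}\Ex\,\omega(X_i,X_j)\le n^2\|\omega\|_1+2\,\Ex\sum_{i<j}\omega_2(X_i,X_j)\le Cn^{1+\eta}T.
\]
This proves (b).

Suppose now that Definition~\ref{def:cont}(a) holds. Under $\mu\otimes\mu$, redrawing one coordinate within its cell preserves the law and changes $h^T$ by at most $C\eps$ in $L^1$. Doing this for each coordinate in turn proves (a).

For (b), take $\eps=n^{-5}$. Consider the list of $2n-1$ laws formed by $\mu\otimes\mu$ and the laws of $(X_0,X_r)$, $0<|r|<n$. Draw an entry $\Pi$ uniformly from this list, and then draw $(X,Y)$ from $\Pi$. Let $g(X,Y)$ be the conditional expectation of $h^T(X,Y)$ given $Y$ and the cell of $X$. Given the same information, let $(\Pi',X')$ be a conditionally independent copy of $(\Pi,X)$. Then
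\[
\Ex|(h^T-g)(X,Y)|\le\Ex|h^T(X,Y)-h^T(X',Y)|.
\]
Restrict the law of $(X,X',Y)$ to the event $\{\Pi=\pi,\Pi'=\pi'\}$. The $(X,Y)$- and $(X',Y)$-marginals of this measure are dominated by $\pi$ and $\pi'$. The two missing parts have the same $Y$-marginal, so they can be glued together along $Y$. Hence the restricted measure is dominated by a probability measure to which Definition~\ref{def:cont}(a) applies.

Since $X$ and $X'$ share a cell, summing over $(\pi,\pi')$ bounds the last display by $Cn^2\eps$. It follows that $\int|h^T-g|\,d\pi\le Cn^3\eps=Cn^{-2}$ for each $\pi$ in the list, which proves (b).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:deg} under (ii)]
Recall that $\sum_r\alpha_r<\infty$, so that $\alpha_r=O(1/r)$. We claim that, for some $c\in(0,1)$ and all deterministic weights in $[-1,1]$,
\begin{equation}\label{eq:power}
\Ex\max_{1\le k\le l\le n}|R_h(k,l)|\le Cn^{3/2-c}.
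\end{equation}
By (M1), $\Ex\max_{i\le m}|\xi_{i,n}|\le Cm^{c/2}$ uniformly in $n$. Thus \eqref{eq:power} implies $\Ex R_m^*\le Cm^{(3-c)/2}$, and \eqref{eq:goal} follows from Markov's inequality.

To prove \eqref{eq:power}, let $p=2+\delta$ and $T=n^{1/p}$. Let $\eps=n^{-c_1}$, with $c_1>0$ so small that the number $N$ of cells in Lemma~\ref{lem:approx}(a) satisfies $N^2T\le Cn^{1/2-c_1}$. Write
\[
h=(h-h^T)+\bar h_\eps+f,\qquad f=h^T-\bar h_\eps.
\]
Bounded term by term, the first part contributes at most $Cn^2T^{1-p}=Cn^{1+1/p}$.

The degenerate part of $\bar h_\eps$ is a combination of $N^2$ products $u(x)v(y)$ of centered indicators, with coefficients bounded by $T$. Each pair $i<j$ is separated by the halves $I',I''$ of exactly one dyadic interval $I$. The maximum corresponding to one product is therefore at most
\[
\sum_I\max_{J\subset I'}\Big|\sum_{i\in J}a_iu(X_i)\Big|\ \max_{J\subset I''}\Big|\sum_{j\in J}b_jv(X_j)\Big|.
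\]
By \eqref{eq:max} and the Cauchy--Schwarz inequality, this has expectation at most $Cn\log n$. So $\bar h_\eps$ contributes at most $Cn^{3/2-c_1}\log n$.

Finally, $\|f\|_1\le C\eps$ and $\|f\|_p\le C$, so that $\|f\|_2\le Cn^{-c_2}$ for some $c_2>0$ by interpolation. Take $g$ from Lemma~\ref{lem:approx}(b). The function $g-\bar h_\eps$ has polynomially many sections, and
\[
\|g-\bar h_\eps\|_2\le\|f\|_2+CT^{1/2}/n,\qquad e_n(f,g-\bar h_\eps)=e_n(h^T,g).
\]
By Lemma~\ref{lem:bilinear}, $f$ contributes at most $Cn^{2\eta}(n^{3/2-c_2}+n^{1+1/p})$. Since $p>2$, a small $\eta$ gives \eqref{eq:power}.
\end{proof}

\begin{rem}\label{rem:onesided}
Suppose that Definition~\ref{def:cont}(a) is known only for $\mu\otimes\mu$ and the laws of $(X_i,X_j)$ with $i<j$, and that $\alpha_r=O(r^{-b})$ with $b>p/(p-2)$, where $p=2+\delta$. The proof of Lemma~\ref{lem:approx} still applies, with the sum in $e_n$ restricted to $i<j$. Choose $p'\in(2,p)$ with $b>p'/(p'-2)$. The condition on $b$ also allows us to choose $t$ and $s>0$ with
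\[
1/2<t(p-1)<1,\qquad s+t<1/2,\qquad sb>1/2+t.
\]
Put $T=n^t$ and $q=\lceil n^s\rceil$. In the proof of Lemma~\ref{lem:bilinear}, sum the vectors $Y_j$ over blocks of length $q$, and apply Lemma~\ref{lem:select} separately to the odd and the even blocks. The block sums are bounded by $2qT$, and by (F1) their second moments are at most $Cq\|g(x,\cdot)\|_{p'}^2$. Always summing over $j$ first, and bounding the discarded blocks trivially, we obtain
\[
\Ex\max_{k\le l}|R_f(k,l)|\le Cn^\eta\{n^{3/2}\|g\|_{p'}+nqT+n^2Tq^{-b}+e_n(f,g)\}
\]
with the restricted $e_n$. The quantities $nqT$, $n^2Tq^{-b}$ and $n^2T^{1-p}$ are all $O(n^{3/2-c})$ for some $c>0$. Hence the preceding proof, with $\|\cdot\|_{p'}$ in place of $\|\cdot\|_2$, again gives \eqref{eq:power}.
\end{rem}

\section{Proofs of Propositions~\ref{prop:weak}, \ref{prop:boot} and~\ref{prop:D}}

Write $Y_i=h_1(X_i)$ and $S_I=\sum_{i\in I}Y_i$. By a \emph{segment} we mean an initial or final interval of $\{1,\dots,n\}$. Uniform integrability of the squares shows that $\max_{i\le n}|Y_i|$ and $\max_{i\le n}|\xi_iY_i|$ are $o_\Pr(\sqrt n)$. The conventions made for the shortest segments are therefore immaterial.

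\begin{proof}[\bf Proof of Proposition~\ref{prop:weak}]
By \eqref{eq:hoeff} and Proposition~\ref{prop:deg},
\begin{equation}\label{eq:linear}
|I|(U_{h,I}-\theta)=2S_I+o_\Pr(\sqrt n)
\end{equation}
uniformly over segments with $|I|\ge2$. Proposition~\ref{prop:lin} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:boot}]
Let $A$ be a segment, let $I$ be either $A$ or $\{1,\dots,n\}$, and let $m=|I|\ge2$. Then
\begin{align}\label{eq:three}
\sum_{i\in A}\xi_i\{\hat h_{1,I}(X_i)-Y_i\}={}&-\frac1{m-1}\sum_{i\in A}\xi_iY_i+\Big\{\frac{S_I}{m-1}-(U_{h,I}-\theta)\Big\}\sum_{i\in A}\xi_i\notag\\
&+\frac1{m-1}\sum_{i\in A}\ \sum_{j\in I\setminus\{i\}}\xi_ih_2(X_i,X_j).
\end{align}
By Proposition~\ref{prop:lin}, it suffices to show that each term is $o_\Pr(\sqrt n)$ uniformly in $A$ and $I$. The first term is bounded by $2\max_i|\xi_iY_i|$.

By \eqref{eq:linear}, the second term is bounded by $\{4|S_I|+o_\Pr(\sqrt n)\}\,m^{-1}|\sum_{i\in A}\xi_i|$. Fix $\eps>0$. If $m\le\eps n$, then $\Ex\max_{|I|\le\eps n}S_I^2\le C\eps n$ by \eqref{eq:max}. Moreover, the maximal ergodic inequality gives $\Pr(\max_A|A|^{-1}\sum_{i\in A}|\xi_i|>x)\le2/x$. This range is thus negligible as $\eps\to0$.

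For $m>\eps n$, we use $\max_I|S_I|=O_\Pr(\sqrt n)$ and $\max_A|\sum_{i\in A}\xi_i|=o_\Pr(n)$. To check the latter, note that the partial sums of the $\xi_i$ have variance $O(n\ell_n)=o(n^2)$ at each of $K$ equally spaced points. Between two such points, they move by at most $(n/K+1)^{1/2}(\sum_i\xi_i^2)^{1/2}$, and $K$ is arbitrary.

For the third term, let $R'$ and $R''$ denote $R_h$ with weights $(\xi_i,1)$ and $(1,\xi_j)$. If $A=I=\{k,\dots,l\}$, the double sum equals $R'(k,l)+R''(k,l)$. If $A=\{1,\dots,k\}$ and $I=\{1,\dots,n\}$, it equals $R'(1,n)-R'(k+1,n)+R''(1,k)$, and final segments follow by subtraction. Proposition~\ref{prop:deg} applies in each case.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:D}]
Both \eqref{eq:linear} and the bound on \eqref{eq:three} cover final segments. Hence $\D_n(s)=\Hb_n(s)-s\Hb_n(1)+o_\Pr(1)$ uniformly in $s$. The same expansion, with $\Hb_n^{(m)}$ in place of $\Hb_n$, holds for $\hat\D_n^{(m)}$ and $\check\D_n^{(m)}$. The result follows from Proposition~\ref{prop:lin} and the continuous mapping theorem.
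\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}

In each example, $X_i$ contains a random sign $Z_i$, independent of everything else, and $h$ contains the summand $z+z'$. This ensures that $h_1$ is not zero.

\begin{proof}[\bf Proof of (a)]
Choose $b>\rho$ and $p'$ with $p<p'<4b/(3b-1)$, and let $s=b/p'$. Partition $\Z$ into runs by a stationary renewal process whose lifetime satisfies $\Pr(\tau=k)\propto k^{-b-2}$, $k\ge1$. Give each run an independent random sign. Let $X_i=(Z_i,W_i)$, where $W_i$ is the signed length of the run containing $i$, and let
\[
h\{(z,w),(z',w')\}=z+z'+\mathrm{sgn}(ww')\,|ww'|^s\,\1(|w|\ne|w'|).
\]
Then $\theta=0$ and $h_1(z,w)=z$. The lifetime and the stationary delay have finite moments of order $\rho$. So does the first common renewal time of two independent copies \citep{Lin79}, and coupling at that time gives $\sum_rr^{\rho-1}\beta_r<\infty$.

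The run containing a given site has length $k$ with probability at most $k\Pr(\tau=k)$. This remains true conditionally on the past up to an earlier renewal. Since $sp<b$, and since the last term of $h$ vanishes within a run, $h$ has uniform $p$-moments.

The choice of $p'$ means that $2(1+s)/(b+1)>3/2$. Pick $t<1/(b+1)$ with $2t(1+s)>3/2$. With probability tending to one, $\{1,\dots,n\}$ contains two complete runs of different lengths, both at least $n^t$. Condition on everything except their two signs. In $\sum_{i<j}h(X_i,X_j)$, the product of these signs has a coefficient of at least $n^{2t(1+s)}$. For at least one of the four choices of signs, the modulus of the sum is at least as large. Hence $\U_n(1)$ is not bounded in probability.
\end{proof}

The other two examples use the inner product modulo two, whose small correlation with product functions is classical (Lindsey's lemma). Let $\chi(u,v)=(-1)^{\langle u,v\rangle}$ for $u,v\in\mathbb F_2^k$. Fix positive integers $m,n,\lambda$ and $k\ge6\lambda+2$. Take independent labels $c_i$, uniform on $\{1,\dots,m\}$, and independent vectors $U_i$, uniform on $\mathbb F_2^k$. The \emph{parents} of $j$ are the $\lambda$ largest $i\in[j-n,j)$ with $c_i=c_j$, or all such $i$ if there are fewer. Given $(c_i,U_i)_{i\in\Z}$, draw the $V_j$ independently, with $V_j$ uniform on the subspace orthogonal to the vectors $U_i$ of the parents of $j$. Thus
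\begin{equation}\label{eq:pos}
\Ex\{\chi(U_i,V_j)\mid(c_r,U_r)_{r\in\Z}\}\ge\1(i\text{ is a parent of }j),
\end{equation}
whereas $\chi$ has mean $\Pr(V_1=0)\le2^{\lambda-k}$ under the product of the marginal laws.

\begin{lem}\label{lem:block}
The sequence $(c_j,U_j,V_j)$ is stationary and $n$-dependent, and $\alpha_1\le8m2^{3\lambda-k/2}$.
\end{lem}

\begin{proof}
Only the bound needs proof. Let $\zeta=2^{1+3\lambda-k/2}\le1$. There are at most $2^{3\lambda r}$ binary $2\lambda\times\lambda$ matrices of rank $r$ over $\mathbb F_2$. Summing over such matrices $G$,
\begin{equation}\label{eq:rank}
\sum_{G\ne0}2^{-k\,\mathrm{rank}(G)/2}\le\zeta.
\end{equation}
Consider the modified model in which the sites $j\ge1$ ignore their parents $i\le0$. In it, the past and the future are independent. It suffices to show that $\Ex\{f(\text{past})g(\text{future})\}$ differs by at most $4m\zeta$ between the two models whenever $|f|,|g|\le1$.

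Given the labels, the $m$ label classes are independent in both models. We switch them one at a time, conditioning on the others. In one class, let $u$ collect the vectors $U_i$ at the last $\lambda$ past sites. Let $u'$ and $v$ collect the vectors $U_j$ and $V_j$ at the first $\lambda$ future sites. No other site has a parent or a child across the origin. Integrating out the other variables, we may therefore assume that $f=f(u)$ and $g=g(u',v)$.

In the rest of the proof, expectations refer to the uniform law. The density of $(u,u',v)$ is bounded above by
\[
\psi=\prod\{1+\chi(U_i,V_j)\}=\sum_G\chi_G.
\]
The product runs over the parent--child pairs $(i,j)$ with $V_j$ in $v$. The sum runs over the sets $G$ of such pairs, viewed as binary matrices, and $\chi_G=\prod_{(i,j)\in G}\chi(U_i,V_j)$. Since $\Ex\chi_G=2^{-k\,\mathrm{rank}(G)}$, \eqref{eq:rank} shows that $\psi$ is within $\zeta$ of the density in $L^1$. The same holds for the corresponding function $\psi^0(u',v)$ of the modified model.

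Now $\psi-\psi^0=\psi^0\sum_{G\ne0}\chi_G(u,v)$, where $G$ contains only pairs that cross the origin. The function $\tilde g(v)=\Ex_{u'}(g\psi^0)$ is bounded in modulus by $\Ex_{u'}\psi^0=\sum_{G'}\1(G'v=0)$, where $G'$ contains only future pairs. Hence its $L^2$-norm is at most $1+\zeta\le2$. By Parseval's identity, $|\Ex(f\chi_G\tilde g)|\le2\cdot2^{-k\,\mathrm{rank}(G)/2}$. Using \eqref{eq:rank} once more, switching one class costs at most $4\zeta$.
\end{proof}

\begin{proof}[\bf Proof of (b)]
We may assume that $b\ge3$ is an integer. Let $K=10b+14$. Take independent sequences as in Lemma~\ref{lem:block}, indexed by $l\ge1$, with parameters
\[
\lambda_l\ge2^l,\qquad m_l=16^{\lambda_l},\qquad n_l=\lambda_lm_l,\qquad k_l=K\lambda_l.
\]
Each $\lambda_l$ is chosen sufficiently large in terms of its predecessors. The $l$th sequence has $\alpha_1\le8n_l^{-b}$. By (F3), the joint sequence satisfies $\alpha_r\le Cn_l^{-b}\le Cr^{-b}$ for $n_{l-1}<r\le n_l$.

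Identify the $2^{(4+2K)\lambda_l}$ values of the $l$th sequence with the points of the grid $m_l^{-1/2}\{0,\dots,2^{\lambda_l}-1\}^{4+2K}$. Let $X_i$ consist of $Z_i$ and the sum of these points over $l$. We arrange that $\sum_{l'>l}m_{l'}^{-1/4}\le m_l^{-1/2}/2$. Then $X_i$ is bounded, and two values at distance at most $\eps$ agree in all components with $m_l^{-1/2}>2\eps$. Put $T_l=(m_l/\lambda_l)^{1/2}\log\lambda_l$ and
\[
h=z+z'+\sum_lh^{(l)},\qquad h^{(l)}=T_l\,\1(c_l=c_l')\{\chi(u_l,v_l')+\chi(u_l',v_l)\},
\]
where the subscript $l$ now refers to the component. Under every law in $\PP$, the series almost surely has finitely many non-zero terms. Where it does not, we set it to zero.

We have $\int|h^{(l)}|\,d\pi\le2m_l^{-1/2}$ for all $\pi\in\PP$, and the same bound holds for $\int|h^{(l)}(x,\cdot)|\,d\mu$. Hence $h_1$ is bounded. Summing over the $l$ with $m_l^{-1/2}\le2\eps$ gives Definition~\ref{def:cont}(a) with $\nu=1$.

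The envelope $H=2+2\sum_lT_l\1(c_l=c_l')$ has the same distribution under all laws in $\PP$. It is at most $4T_l$ if no labels agree beyond the $l$th. The logarithmic moments are thus finite because $\sum_l\lambda_l^{a-1}\log^2\lambda_l<\infty$. For $n_{l-1}<r\le n_l$, rapid growth of the $\lambda_l$ gives
\[
\int_0^{\alpha_r}Q_H^2\le16T_l^2\alpha_r+16\sum_{l'>l}T_{l'}^2/m_{l'}\le Cn_l^{-2},
\]
and these bounds are summable over $r$.

Now take a sample of size $2n_l$. Each $j\in(n_l,2n_l]$ has $\min(\lambda_l,B)$ parents, where $B$ is binomial with mean $\lambda_l$, and $\Ex|B-\lambda_l|\le\lambda_l^{1/2}$. With probability tending to one, the sample therefore contains at least $\lambda_ln_l/2$ parent--child pairs of the $l$th sequence.

Given the labels and the $U_i$, the sum $T_l^{-1}\sum_{i<j}h^{(l)}(X_i,X_j)$ splits into independent terms, one for each $V_j$. Each term is bounded by the size of a label class, so the conditional variance has expectation $O(n_l\lambda_l^2)$. By \eqref{eq:pos}, with probability tending to one, the contribution of $h^{(l)}$ to $\U_{2n_l}(1)$ is at least
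\[
cT_l\lambda_ln_l^{-1/2}=c\log\lambda_l
\]
for an absolute constant $c>0$. Its centering is negligible, since it carries the factor $2^{\lambda_l-k_l}$. The later components contribute $O(n_l^{1/2}m_{l+1}^{-1/2})=o(1)$ in $L^1$. The earlier ones, together with $z+z'$, form a bounded kernel of a finitely dependent sequence. By Proposition~\ref{prop:weak}(i), their contribution is bounded in probability as the sample size grows. Choosing $\lambda_l$ large enough, we obtain $\U_{2n_l}(1)\to\infty$ in probability.
\end{proof}

\begin{proof}[\bf Proof of (c)]
We may assume that $\sum_r\eps_r<\infty$. Take independent sequences as in Lemma~\ref{lem:block} with $m=1$ and $n=\lambda=n_l$, where $n_l$ increases. Choose $k_l$ so large that the $l$th sequence has $\alpha_1\le2^{-l}\eps_{n_l}$. Let the $L_i$ be independent with $\Pr(L_i=l)=2^{-l}$. Let $X_i$ be an integer code of $(Z_i,L_i,U_i,V_i)$, where $(U_i,V_i)$ is read from sequence number $L_i$. Then $\alpha_r\le\eps_r$ by (F3). The bounded kernel
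\[
h=z+z'+\1(L=L')\{\chi(u,v')+\chi(u',v)\}
\]
extends from the integers to a bounded symmetric Lipschitz function on $\R^2$.

In a sample of size $n_l$, every $i<j$ is a parent of $j$ in all the sequences numbered $l$ or higher. By \eqref{eq:pos} and the conditional independence of the $V_j$, the part of $U_{h,1:n_l}$ coming from $L=L'\ge l$ is at least $4^{-l}-O_\Pr(n_l^{-1/2})$, uniformly in $l$. The corresponding part of $\theta$ is at most $2^{-n_l}$. The rest of $h$ is a bounded kernel of a finitely dependent sequence and is handled as in (b). If $n_l$ grows fast enough, then $\U_{n_l}(1)\to\infty$ in probability.
\end{proof}

\end{document}
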